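\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cbar}{\widehat{\mathbb C}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb C)}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\im}{Im}

\title{Convergence groups of the two-sphere that are not virtually Kleinian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a torsion-free convergence group of the two-sphere in which no subgroup of finite index is isomorphic to a Kleinian group. This disproves the conjecture of Martin and Skora that every convergence group of the sphere is covered by a Kleinian group. Our group is infinitely generated. It has no parabolic elements, and each of its finitely generated subgroups is isomorphic to a convex-cocompact Kleinian group.
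\end{abstract}

\maketitle

\section{Introduction}

A group of homeomorphisms of $S^2$ is a \emph{convergence group} if it acts properly discontinuously on the space of triples of distinct points. Equivalently, every sequence of distinct elements has a subsequence that converges to a constant, locally uniformly off one point \cite{GM,Bo}. An element of infinite order is either \emph{parabolic}, with one fixed point, or \emph{loxodromic}, with two. Gehring and Martin introduced these groups as topological models of \emph{Kleinian groups}, the discrete subgroups of $\PSL$. We show that the topological class is larger, even up to abstract isomorphism and finite index.

\subsection{The Martin--Skora conjecture}

On the circle, every convergence group is conjugate to a Fuchsian group, whether or not it is finitely generated \cite{Tu,Ga,CJ}. On the sphere one cannot expect a conjugacy. For instance, collapsing one of the two closed invariant disks of a cocompact Fuchsian group gives a convergence group with a single limit point. One therefore allows collapsing: a convergence group $G$ is \emph{covered} by a Kleinian group $\Gamma$ if there are an isomorphism $\Gamma\to G$ and an equivariant cellular map $\cbar\to S^2$. The following conjecture dates from 1989 \cite[Conj.\,6.2]{MS}. We give it in the form recorded by Hruska and Walsh \cite[\S\,1]{HW}.

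\begin{conj}[Martin and Skora]\label{conj}
Every convergence group of $S^2$ is covered by a Kleinian group.
\end{conj}

Our main result shows that even the isomorphism may fail to exist.

\begin{theorem}\label{thm:main}
There is a countable torsion-free convergence group $G$ of orientation-preserving homeomorphisms of $S^2$ with the following properties.
\begin{enumerate}
\item No subgroup of finite index in $G$ is isomorphic to a Kleinian group.
\item Every non-trivial element of $G$ is loxodromic.
\item Every finitely generated subgroup of $G$ is isomorphic to a convex-cocompact Kleinian group.
\end{enumerate}
There are continuum many such groups up to isomorphism.
\end{theorem}

\begin{corollary}\label{cor:main}
Conjecture \ref{conj} is false. It remains false if one may pass to a subgroup of finite index, replace the isomorphism by an epimorphism, and replace the cellular map by any continuous equivariant map.
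\end{corollary}

\begin{rmk}
By (1) and (3), the group $G$ is not finitely generated. We do not settle the restriction of Conjecture \ref{conj} to finitely generated groups.
\end{rmk}

\subsection{Books of surfaces}

The examples are explicit. Given an integer $q\ge1$ and a sequence $(g_n)_{n\ge1}$ of positive integers, define the \emph{book}
\[
B_q=\Big\langle\, \beta,\ x_{n,i},\ y_{n,i}\ \ (n\ge1,\ 1\le i\le g_n)\ \Big|\ \beta^q=\prod_{i=1}^{g_n}[x_{n,i},y_{n,i}]\ \ (n\ge 1)\Big\rangle .
\]
Its $n$-th \emph{page} is a surface of genus $g_n$ with one boundary curve, which is wrapped $q$ times around the \emph{binding} $\beta$. Thus $B_q$ is the amalgam of $\langle\beta\rangle$ and the free page groups $F_n$ over $A=\langle\alpha\rangle$, where $\alpha=\beta^q$.

\begin{theorem}\label{thm:book}
\begin{enumerate}
\item If $g_n\to\infty$, then $B_q$ is isomorphic to a convergence group of orientation-preserving homeomorphisms of $S^2$ whose non-trivial elements are loxodromic.
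\item Assume that $g_1=1$ and that $\#\{n: g_n\le g\}$ is not $O(g^4)$ as $g\to\infty$. Let $H$ be a normal subgroup of index $m$ in $B_q$, where $m$ is prime to $q$ and $7m\le q$. Then $H$ is not isomorphic to a Kleinian group.
\end{enumerate}
\end{theorem}

The sequence $g_n=\lceil n^{1/5}\rceil$ satisfies both hypotheses, so $B_7$ already contradicts Conjecture \ref{conj}. The groups of Theorem \ref{thm:main} are free products of these books over infinite sets of primes $q$.

\subsection{Earlier work}

Much of the evidence for Conjecture \ref{conj} concerns word hyperbolic groups. Ha\"\i ssinsky \cite{Ha} proved that a torsion-free convergence group which is uniform on its limit set $\Lambda\neq S^2$ is conjugate to a group of M\"obius transformations, provided its Ahlfors regular conformal dimension is less than $2$. Cannon's conjecture, which concerns uniform actions on the whole sphere, is proved in the recent preprint \cite{OA}. In another direction, uniformly quasiconformal groups of $S^2$ are conjugate to M\"obius groups \cite{Su}.

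Two kinds of non-Kleinian examples are close to ours. Kapovich and Kleiner \cite[\S\,8]{KK} found a hyperbolic group with planar boundary which is not Kleinian. That group is virtually Kleinian, and its boundary action does not extend to the sphere. Cremaschi \cite{Cr} constructed a locally hyperbolic $3$-manifold which is not homotopy equivalent to any hyperbolic $3$-manifold. Our groups give further examples of this phenomenon, and the new point is that they act on $S^2$ as convergence groups. Finite books are a classical source of examples of Kleinian groups, see \cite{AC}.

\subsection{Outline of the paper and of the proofs}

\subsubsection{Sewing}
Our construction resembles the method of \cite[\S\S\,2 and 5]{Ha}, where infinitely many pieces are sewn equivariantly to a space and a convergence action is extended to the result. That method has a topological step, which needs only that the pieces form a null-sequence. It also has a metric step, which needs an estimate of their total area. The resemblance is with the first step.

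Section \ref{sec:sew} gives a sewing theorem for infinitely many groups, each attached along its own strip. It combines a similar null-sequence condition with the ping-pong argument of Klein and Maskit \cite[Chap.\,VII]{Ma}. Section \ref{sec:act} applies it to books. A page of large genus acts with small distortion on the outside of a strip, and this property survives when the strip is squeezed to an arbitrarily small width. So all the pages fit around the binding.

\subsubsection{The obstruction}
In a Kleinian group the pages cannot be squeezed. Section \ref{sec:obs} shows this with Thurston's pleated surfaces. If the binding is loxodromic, each page contains an element that moves a base point by at most $2\log g_n+O(1)$, and $\HH^3$ has no room for so many orbit points. If the binding is parabolic, the pages could escape to infinity, but the root $\beta$ of $\alpha$ then violates Shimizu's lemma.

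\subsubsection{Conclusion}
Section \ref{sec:end} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Sewing infinitely many groups}\label{sec:sew}

\subsection{The sewing theorem}

Let $V$ be the plane $\C$ or the cylinder $\C/2\pi i\Z$, with its flat metric $d$. Adding the ends of $V$ gives the Riemann sphere $S$; for the cylinder we use the coordinate $\zeta=e^z$. Fix a spherical metric $\sigma$ on $S$, scaled so that $\sigma\le d$ on $V$.

Let $P$ be a discrete group of translations of $V$, and let $A$ be a subgroup of $P$. The group $P$ acts on $S$ as a Kleinian group fixing the ends. If $K\subset V$ is bounded, then its translates form a null-sequence: for each $\ep>0$, only finitely many $p\in P$ satisfy $\diam_\sigma pK\ge\ep$.

For each $n$ in a countable set, let $\Sigma_n\subset V$ be a closed, convex, $A$-invariant set with non-empty interior. Let $F_n$ be a group of homeomorphisms of $S$ containing $A$. Put $E_n=S\setminus\inte\Sigma_n$. This is a compact set containing the ends. We make three assumptions.
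\begin{itemize}
\item[(S1)] The sets $p\Sigma_n$, indexed by the pairs $(pA,n)$ with $pA\in P/A$, are pairwise disjoint.
\item[(S2)] Each $f\in F_n\setminus A$ maps $E_n$ into $\inte\Sigma_n$, and is locally $\frac12$-Lipschitz for $d$ on $E_n\cap V$.
\item[(S3)] For each $\ep>0$, all elements of $\bigcup_n(F_n\setminus A)$ outside finitely many double cosets $AfA$ are \emph{$\ep$-small}. For $f\in F_n\setminus A$ this means that $\diam_d f(E_n)\le\ep$, and that $f(S\setminus K)\subset K'$ for some sets $K,K'\subset V$ of $d$-diameter at most $\ep$.
\end{itemize}

\begin{theorem}\label{thm:sew}
The group $G$ generated by $P$ and the $F_n$ is their amalgam over $A$, and it is a convergence group of $S$. Every element of $G$ that is not conjugate into $P$ or into some $F_n$ is loxodromic.
\end{theorem}

No lower bound on the width of the sets $\Sigma_n$ is required, and they may accumulate in $V$.

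\subsection{Normal forms and bubbles}

For $j=(pA,n)$, write $\Sigma_j=p\Sigma_n$, $E_j=pE_n$ and $F_j=pF_np^{-1}$. By (S1), we have $\Sigma_j\subset E_{j'}\cap V$ whenever $j\ne j'$. Every element of the abstract amalgam has a normal form
\begin{equation}\label{eq:nf}
g=f_1\cdots f_m\,p,\qquad f_k\in F_{j_k}\setminus A,\quad j_k\ne j_{k+1},\quad p\in P.
\end{equation}
If $m\ge1$, then (S2) shows that $f_1\cdots f_m$ maps $E_{j_m}$ into $\inte\Sigma_{j_1}$. So $g$ moves the ends of $V$, and the amalgam acts faithfully. This proves the first assertion of the theorem.

The coset $gP$ determines the \emph{length} $m$, the indices $j_k$, and the coset $f_1\cdots f_mA$. For $m\ge 1$ we may therefore define the \emph{bubble}
\[
D(gP)=f_1\cdots f_m(E_{j_m}),
\]
which is a compact subset of $\Sigma_{j_1}$. We have $D(pgP)=pD(gP)$ for $p\in P$.

\begin{lemma}\label{lem:null}
The bubbles form a null-sequence: for each $\ep>0$, only finitely many cosets $gP\ne P$ satisfy $\diam_\sigma D(gP)\ge\ep$.
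\end{lemma}

\begin{proof}
The $P$-translates of one bubble form a null-sequence, and $\sigma\le d$. So it suffices to show that the cosets with $\diam_dD(gP)\ge\ep$ form finitely many $P$-orbits.

For $m\ge2$, we have $D(gP)=f_1(D')$, where $D'=D(f_2\cdots f_mP)$ lies in the convex set $\Sigma_{j_2}\subset E_{j_1}\cap V$. By (S2),
\[
\diam_dD(gP)\le\tfrac12\diam_dD'.
\]
By (S3), the bubbles of length one have bounded $d$-diameter. Hence the cosets in question have bounded length, and we may argue by induction on $m$.

The case $m=1$ follows from (S3). Let $m\ge2$ and $\diam_d D(gP)\ge\ep$. Since $D(gP)\subset f_1(E_{j_1})$, assumption (S3) lets us translate $gP$ by an element of $P$ so that it becomes $fg'P$. Here $f$ belongs to a fixed finite set, say $f\in F_n\setminus A$. The coset $g'P$ has length $m-1$, its bubble lies in $E_n$, and the bubble of $fg'P$ is $f(D(g'P))$.

We have $\diam_dD(g'P)\ge\ep$. By induction the cosets $g'P$ form finitely many $P$-orbits, so their bubbles form a null-sequence for $\sigma$. The map $f:(E_n,\sigma)\to(V,d)$ is uniformly continuous. Thus only finitely many $g'P$ satisfy $\diam_df(D(g'P))\ge\ep$.
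\end{proof}

\subsection{The convergence property}

Call a homeomorphism \emph{$\ep$-wide} if it maps some triple with mutual $\sigma$-distances at least $\ep$ to another such triple. We must show that $G$ has only finitely many $\ep$-wide elements for each $\ep>0$. We use two elementary facts.
\begin{itemize}
\item[(W1)] If $g$ is $\ep$-wide and $g(S\setminus K)\subset K'$, then $K$ or $K'$ has $\sigma$-diameter at least $\ep$.
\item[(W2)] Given $\ep>0$ and a finite set $U$ of homeomorphisms, there is $\ep'>0$ such that $ugv$ is $\ep'$-wide whenever $g$ is $\ep$-wide and $u,v\in U$.
\end{itemize}

\begin{lemma}\label{lem:one}
For each $\ep>0$, the set $W=\bigcup_nPF_nP$ contains only finitely many $\ep$-wide elements.
\end{lemma}

\begin{proof}
This holds for $P$, which is Kleinian. Let $pfp'$ be $\ep$-wide, with $p,p'\in P$ and $f\in F_n\setminus A$. Since $p$ and $p'$ preserve $d$, fact (W1) shows that $f$ is not $(\ep/2)$-small. By (S3), we may take $f$ in a fixed finite set.

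Fix such an $f$. Choose a bounded open set $K\subset V$ containing the preimages of the ends under $f$. Then $K'=f(S\setminus K)$ is bounded in $V$. By (W1), one of $p'^{-1}K$ and $pK'$ has $\sigma$-diameter at least $\ep$. So one of $p,p'$ lies in a fixed finite set. By (W2) and the case of $P$, so does the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sew}]
Fix $\ep>0$. Call a coset \emph{large} if it is $P$ or if its bubble has $\sigma$-diameter at least $\ep$. By Lemma \ref{lem:null}, the large cosets have a finite set $U$ of representatives, and we may assume $1\in U$.

Let $g\notin P$ be $\ep$-wide, with normal form \eqref{eq:nf}. For $0\le k\le m$, put
\[
u_k=f_1\cdots f_k,\qquad v_k=(f_{k+1}\cdots f_m\,p)^{-1},
\]
so that $g=u_kv_k^{-1}$. Let $0<k<m$. Then $D(v_kP)=v_k(E_{j_{k+1}})$. If $z\notin D(v_kP)$, then $v_k^{-1}(z)\in\Sigma_{j_{k+1}}\subset E_{j_k}$, and so $g(z)\in D(u_kP)$. By (W1), one of $u_kP$ and $v_kP$ is large.

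The cosets $u_0P$ and $v_mP$ are large as well. Let $k<m$ be maximal such that $u_kP$ is large. Then $v_{k+1}P$ is large, and
\[
g=u_k\,f_{k+1}\,v_{k+1}^{-1}\in UWU^{-1}.
\]
The elements of $P$ also lie in $UWU^{-1}$. By (W2) and Lemma \ref{lem:one}, there are finitely many $\ep$-wide elements. Hence $G$ is a convergence group.

Finally, suppose that $g$ is not conjugate into $P$ or any $F_n$. Conjugate it so that its length $m\ge1$ is minimal. We claim that $p\Sigma_{j_1}\ne\Sigma_{j_m}$. Otherwise, if $m\ge2$, conjugating by $f_1$ would shorten $g$. If $m=1$, we would have $p\in A$ and $g\in F_{j_1}$.

It follows that the compact set $K=p^{-1}E_{j_m}$ contains $\Sigma_{j_1}$, so that $g(K)\subset\inte K$. Thus $g$ has infinite order. Its forward orbits starting in $K$ accumulate in $\inte K$, while its backward orbits starting outside $K$ stay outside $K$. So $g$ is not parabolic.
\end{proof}

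\section{Books acting on the sphere}\label{sec:act}

\subsection{Pages}

In this paragraph and the next, $V=\C/2\pi i\Z$ and $\zeta=e^z$. Let $\ell\in(0,1)$ be a small constant, to be fixed below. Let $\alpha(z)=z+\ell$ and $A=\langle\alpha\rangle$.

A closed orientable surface of genus $g\ge1$ has a one-vertex triangulation with $4g-2$ triangles. Replace each triangle by the right-angled hyperbolic hexagon with three alternate sides of length $\tau=\ell/(12g-6)$. Glue the hexagons along their other sides, the \emph{seams}. We obtain a hyperbolic surface of genus $g$ with one geodesic boundary curve, of length $\ell$.

Let $F$ be its Fuchsian group, acting on the upper half of the $\zeta$-plane. We normalize it so that the positive imaginary axis is a boundary line of the universal cover, with stabilizer $A$, and so that the cover lies to the right of this line. For $f\in F\setminus A$, the set $f([-\infty,0])$ is a compact interval in $(0,\infty)$. Let $s(f)$ be its length in the coordinate $z$.

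\begin{lemma}\label{lem:shadow}
We have $s(f)\le\ell/(6g-3)$ for all $f\in F\setminus A$. For each $\ep>0$, only finitely many double cosets $AfA$ satisfy $s(f)\ge\ep$.
\end{lemma}

\begin{proof}
The intervals associated with distinct cosets $fA$ are disjoint. Modulo $A$ they lie on a circle of length $\ell$, which proves the second assertion.

The seams leave the imaginary axis orthogonally, at points spaced by $\tau$. Each seam ends orthogonally on another boundary line, and distinct seams end on distinct lines. When prolonged, a seam lands in the interval cut off by that line. The landing points are spaced by $\tau$ in the coordinate $z$, and no interval contains two of them. Hence $s(f)\le2\tau$.
\end{proof}

\begin{lemma}\label{lem:est}
There is an absolute constant $C\ge1$ with the following property. Let $f\in F\setminus A$ and $s=s(f)$. There are a real segment $I\subset V$ of length $s$ and a real point $x\in V$ such that
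\[
d(f(z),x)\le Cs/\theta,\qquad |f'(z)|\le Cs/\theta^2
\]
whenever $0<\theta\le1$ and $\dist(z,I)\ge\theta$.
\end{lemma}

\begin{proof}
Compose $f$ on both sides with real translations of $V$. We may then assume that, in the coordinate $\zeta$, it sends $\infty$ to $e^{-s/2}$ and $0$ to $e^{s/2}$, and has its pole at $e^{-s/2}$. It is then the map $\zeta\mapsto e^{-s/2}(\zeta-e^{s/2})/(\zeta-e^{-s/2})$. In the coordinate $z$, off the segment $I=[-s/2,s/2]$, this reads
\[
f(z)=\log\frac{\sinh\frac12(z-\frac s2)}{\sinh\frac12(z+\frac s2)}
=-\frac12\int_{-s/2}^{s/2}\coth\frac{z+u}{2}\,du .
\]
At distance at least $\theta$ from $0$ in $V$, the function $\coth(w/2)$ is $O(1/\theta)$ and its derivative is $O(1/\theta^2)$. The lemma follows, with $x=0$.
\end{proof}

Fix $\ell$ so that $C\sqrt\ell\le\frac12$. Let $\Sigma_0=\{|\im z|\le1\}$ and $E_0=S\setminus\inte\Sigma_0$. Let $f\in F\setminus A$ and $s=s(f)\le\ell$. Lemma \ref{lem:est}, with $\theta=1$ and with $\theta=\sqrt s$, gives the following.
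\begin{itemize}
\item[(P1)] The set $f(E_0)$ lies in $\inte\Sigma_0$ and has diameter at most $2Cs$. Moreover, $f$ is locally $\frac12$-Lipschitz on $E_0\cap V$.
\item[(P2)] There are sets $K,K'\subset\Sigma_0$ of diameter at most $3C\sqrt s$ with $f(S\setminus K)\subset K'$.
\end{itemize}

\subsection{Squeezing the pages}\label{sec:squeeze}

\begin{proof}[Proof of Theorem \ref{thm:book} (1)]
Let
\[
\beta(z)=z+\frac{\ell+2\pi i}{q},\qquad P=\langle\beta\rangle ,
\]
so that $\beta^q=\alpha$. Choose pairwise disjoint, non-degenerate closed intervals $J_n\subset(0,1/q)$. The strips $\Sigma_n=\{\im z\in J_n\}$ are convex and satisfy (S1).

Let $\psi_n$ be the orientation-preserving homeomorphism of $\mathbb R/2\pi\Z$ that maps $[-1,1]$ affinely onto $J_n$ and is affine on the complementary arc. Put
\[
\varphi_n(x+iy)=x+i\psi_n(y).
\]
This map commutes with $\alpha$ and extends to a homeomorphism of $S$. It is $1$-Lipschitz from $\Sigma_0$ onto $\Sigma_n$, and its inverse is locally $1$-Lipschitz from $E_n\cap V$ to $E_0\cap V$.

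Let $F_n$ be the conjugate by $\varphi_n$ of the Fuchsian group of genus $g_n$ constructed above. Then (P1) and (P2) hold for $F_n$, with $\Sigma_n$ and $E_n$ in place of $\Sigma_0$ and $E_0$, and with the same values of $s$. Property (P1) gives (S2). Since $g_n\to\infty$, Lemma \ref{lem:shadow} shows that for each $\ep>0$ only finitely many double cosets in $\bigcup_n(F_n\setminus A)$ have $s\ge\ep$. With (P1) and (P2), this gives (S3).

By Theorem \ref{thm:sew}, the groups $P$ and $F_n$ generate a convergence group isomorphic to $B_q$. The generators preserve orientation. The non-trivial elements of $P$ and of the $F_n$ are topologically conjugate to loxodromic M\"obius maps. So every non-trivial element is loxodromic.
\end{proof}

\begin{rmk}\label{rmk:fast}
If $\sum g_n^{-1/2}<\infty$, no squeezing is needed. By Lemmas \ref{lem:shadow} and \ref{lem:est}, the $n$-th Fuchsian group satisfies (S2) for the strip of half-width $2C\sqrt{\ell/g_n}$, and (S3) holds as before. When $\ell$ is small, vertical translates of these strips satisfy (S1). Then $B_q$ is a convergence group of M\"obius maps, hence Kleinian. So some growth condition is necessary in Theorem \ref{thm:book} (2).
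\end{rmk}

\subsection{Free products}

We now apply the sewing theorem a second time, with the books themselves as pieces.

\begin{proposition}\label{prop:free}
Assume that $g_n\to\infty$, and let $Q$ be a non-empty set of positive integers. The free product of the groups $B_q$, $q\in Q$, is isomorphic to a convergence group of orientation-preserving homeomorphisms of $S^2$ whose non-trivial elements are loxodromic.
\end{proposition}

\begin{proof}
Fix $q$ and consider the action of \S\,\ref{sec:squeeze}. Choose a small closed round disk $\Delta$ in the cylinder that is disjoint from all the strips $\Sigma_j$ and from its own non-trivial $P$-translates. By \eqref{eq:nf} and (S2), each $g\in B_q\setminus\{1\}$ maps $\Delta$ off itself, and is locally $1$-Lipschitz on $\Delta$ for $d$.

Take a M\"obius coordinate $w$ in which $\Delta=\{|w|\ge1\}\cup\{\infty\}$. On $\Delta$, the metric $d$ is comparable to $|dw|/|w|^2$. On $\{|w|\le1\}$, the Euclidean metric is at most a constant times $\sigma$, hence at most a constant times $d$. So for $R>1$ large enough, every $g\ne1$ is locally $\frac12$-Lipschitz on $\{R\le|w|<\infty\}$ for the Euclidean metric. It also maps $E=\{|w|\ge R\}\cup\{\infty\}$ into $\{|w|<1\}$.

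Consider a sequence of distinct elements of $B_q$ that converges to a point $a$ locally uniformly off a point $b$. The inverses converge to $b$ off $a$. All but at most one of these maps and their inverses send $\Delta$ off itself, so $a,b\in\{|w|\le1\}$. It follows that for each $\ep>0$, all but finitely many elements of $B_q$ are $\ep$-small with respect to $E$ and the Euclidean metric.

Now take $V=\C$ and $P=A=\{1\}$. Choose pairwise disjoint closed disks $\Sigma_q\subset\C$, $q\in Q$, with diameters tending to $0$. Conjugate $B_q$ by a similarity taking $\{|w|\le R\}$ to $\Sigma_q$. Then (S1) and (S2) hold. If $\diam\Sigma_q\le\ep$, every non-trivial element of $B_q$ is $\ep$-small, with $K=K'=\Sigma_q$. The finitely many other values of $q$ are covered by the previous paragraph. So (S3) holds, and Theorem \ref{thm:sew} applies.
\end{proof}

\section{Kleinian representations of books}\label{sec:obs}

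\subsection{Pleated surfaces}

We use the following standard construction of Thurston, see \cite[Chap.\,8]{Th} and \cite[Chap.\,I.5]{CEG}. The map $u$ is obtained by straightening an ideal triangulation that spins around the loxodromic boundary curves.

\begin{proposition}[Thurston]\label{prop:pleat}
Let $X$ be a compact orientable surface with non-empty boundary and Euler characteristic $\chi<0$. Let $\rho:\pi_1X\to\PSL$ be discrete and faithful. There are a hyperbolic structure of area $2\pi|\chi|$ on $X$, with convex universal cover $\widetilde X\subset\HH^2$, and a $\rho$-equivariant $1$-Lipschitz map $u:\widetilde X\to\HH^3$, with the following properties.
\begin{enumerate}
\item A boundary curve with parabolic image becomes a cusp.
\item A boundary curve with loxodromic image becomes a closed geodesic whose length is the translation length of that image. Its lifts are mapped by $u$ onto the corresponding axes.
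\end{enumerate}
\end{proposition}

In the next two lemmas, $X$ and $\rho$ are as in Proposition \ref{prop:pleat}, and $a\in\pi_1X$ generates the fundamental group of a boundary curve.

\begin{lemma}\label{lem:par}
Assume that all boundary curves have parabolic image, and that $\rho(a)(z)=z+1$. Then there is $\gamma\in\pi_1X$ such that the lower left entry $c$ of $\rho(\gamma)\in\PSL$ satisfies $0<|c|<7|\chi|$.
\end{lemma}

\begin{proof}
Here $\widetilde X=\HH^2$. Use the upper half-plane model, with $a$ acting as a translation of length $1$. Put $t=1/(7|\chi|)$. The quotient of $\{\im z>t\}$ by $\langle a\rangle$ has area $7|\chi|$, which exceeds the area of $X$. So there are $\gamma\notin\langle a\rangle$ and $z$ such that both $z$ and $\gamma z$ have height greater than $t$.

In $\HH^2$ and in $\HH^3$ alike, a unit translation moves a point of height $h$ by the distance $2\operatorname{arsinh}(1/(2h))$. Since $u$ is equivariant and $1$-Lipschitz, it does not decrease heights. Thus $u(z)$ and $\rho(\gamma)u(z)$ both have height greater than $t$.

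The group $\langle a,\gamma\rangle$ is free and non-abelian, so its image does not fix $\infty$. Hence $c\ne0$. The product of the heights of a point and of its image under $\rho(\gamma)$ is at most $|c|^{-2}$. Therefore $|c|<1/t$.
\end{proof}

\begin{lemma}\label{lem:lox}
Assume that $\rho(a)$ is loxodromic, with axis $L$ and translation length $\lambda$. Let $\mu$ be an upper bound for the translation lengths of the images of the boundary curves. Define $r>0$ by $\lambda\sinh r=7|\chi|$. Then there is $\gamma\in\pi_1X\setminus\langle a\rangle$ with
\[
\dist(L,\rho(\gamma)L)\le2r+\mu .
\]
\end{lemma}

\begin{proof}
Let $L_0$ be the boundary line of $\widetilde X$ stabilized by $a$. Let $N$ be the set of points of $\HH^2$ within distance $r$ of $L_0$, on the same side as $\widetilde X$. The area of $N/\langle a\rangle$ is $\lambda\sinh r$, which exceeds the area of $X$.

If $N\subset\widetilde X$, then $N$ meets $\gamma N$ for some $\gamma\notin\langle a\rangle$, and $\dist(L_0,\gamma L_0)\le2r$. Otherwise $N$ meets another boundary line of $\widetilde X$. A generator $\gamma$ of the stabilizer of that line does not lie in $\langle a\rangle$, and it moves some point of $L_0$ by at most $2r+\mu$. In both cases we conclude by applying $u$.
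\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{thm:book} (2)]
Suppose that $\rho:H\to\PSL$ is discrete and faithful. Let $k$ be the order of $\beta$ in $B_q/H$. It divides $m$, so it is prime to $q$, and $\alpha=\beta^q$ also has order $k$ in $B_q/H$. Put
\[
b=\beta^k,\qquad a=\alpha^k=b^q .
\]
Then $b\in H$ and $H\cap A=\langle a\rangle$.

The group $H_n=H\cap F_n$ is the fundamental group of a cover $X_n$ of the $n$-th page, and
\[
|\chi(X_n)|\le m(2g_n-1).
\]
Since $H$ is normal, each boundary curve of $X_n$ is represented by a conjugate of $a$ in $B_q$. One of them is represented by $a$ itself. There are two cases.

\smallskip
\noindent\emph{Case 1: every conjugate of $b$ in $B_q$ has parabolic image.}
Normalize $\rho$ so that $\rho(b)(z)=z+1/q$. Then $\rho(a)(z)=z+1$, and all boundary curves of $X_1$ have parabolic image. Since $g_1=1$, Lemma \ref{lem:par} gives an element of $\rho(H)$ whose lower left entry satisfies $0<|c|<7m$.

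Shimizu's lemma \cite[II.C.5]{Ma} states that in a Kleinian group containing $z\mapsto z+t$, with $t\neq0$, every element with $c\ne0$ satisfies $|ct|\ge1$. With $t=1/q$ this gives $|c|\ge q\ge7m$, a contradiction.

\smallskip
\noindent\emph{Case 2: some conjugate of $b$ has loxodromic image.}
Precomposing $\rho$ with conjugation by an element of $B_q$, we may assume that $\rho(b)$ is loxodromic. Let $L$ be its axis, and fix $o\in L$. Below, $C_1,C_2,C_3$ denote constants that depend on $\rho$, $m$ and $o$, but not on $n$.

The conjugates of $a$ in $B_q$ form at most $m$ conjugacy classes of $H$. So the boundary curves of all the $X_n$ have images of bounded translation length. By Lemma \ref{lem:lox}, there is $\gamma_n\in H_n\setminus\langle a\rangle$ with
\[
\dist(L,\rho(\gamma_n)L)\le2\log g_n+C_1 .
\]
Multiplying $\gamma_n$ on both sides by powers of $a$, we may arrange that
\[
\dist(o,\rho(\gamma_n)o)\le2\log g_n+C_2 .
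\]

The elements $\gamma_n$ are pairwise distinct, because $F_n\cap F_{n'}=A$ for $n\ne n'$ and $\gamma_n\notin A$. On the other hand, the orbit of $o$ is uniformly discrete, and balls of radius $R$ in $\HH^3$ have volume $O(e^{2R})$. So at most $C_3e^{2R}$ elements of $\rho(H)$ move $o$ by at most $R$. Taking $R=2\log g+C_2$, we obtain
\[
\#\{n:g_n\le g\}\le C_3\,e^{2C_2}g^4\qquad\text{for all }g\ge1 .
\]
This contradicts the hypothesis.
\end{proof}

\section{Proofs of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g_n=\lceil n^{1/5}\rceil$. Then $g_1=1$, $g_n\to\infty$, and $\#\{n:g_n\le g\}=g^5$ for every integer $g\ge1$. Let $Q$ be an infinite set of primes, and let $G$ be the free product of the books $B_q$, $q\in Q$. It is countable and torsion-free. Proposition \ref{prop:free} provides the convergence action and proves (2).

Suppose that a subgroup of finite index in $G$ is isomorphic to a Kleinian group. Then so is a normal subgroup $H$ of some finite index $m$. Choose $q\in Q$ with $q\ge7m$. The group $H\cap B_q$ is normal in $B_q$, and its index divides $m$, so it is prime to $q$. This contradicts Theorem \ref{thm:book} (2), and (1) follows.

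A finitely generated subgroup of $G$ lies in a free product $G_0$ of finitely many books, each with finitely many pages. Such a book is the fundamental group of a solid torus with thickened pages attached along parallel annuli that wind $q$ times around the core. Taking boundary connected sums, we see that $G_0$ is the fundamental group of a compact, orientable, irreducible $3$-manifold with non-empty boundary. The group $G_0$ is word hyperbolic by \cite{BF}, since $A$ is malnormal in each page group.

By Thurston's hyperbolization theorem \cite{Mo}, the group $G_0$ is isomorphic to a convex-cocompact Kleinian group with non-empty domain of discontinuity. Finitely generated subgroups of such a group are convex-cocompact \cite[Prop.\,7.1]{Mo}. This proves (3).

Finally, the torsion subgroup of the abelianization of $G$ is $\bigoplus_{q\in Q}\Z/q\Z$. So distinct sets $Q$ give non-isomorphic groups.
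\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $H$ have finite index in the group $G$ of Theorem \ref{thm:main}. Suppose that there are a Kleinian group $\Gamma$, an epimorphism $\Gamma\to H$, and a continuous equivariant map $h:\cbar\to S^2$. By Theorem \ref{thm:main} (1), the kernel $N$ is non-trivial.

The group $\Gamma$ is non-elementary, because $H$ contains a non-abelian free group. So $N$ is non-elementary and has the same limit set $\Lambda$ as $\Gamma$. The map $h$ is constant on each $N$-orbit, and the closure of such an orbit contains $\Lambda$. Hence $h(\Lambda)$ is a single point, fixed by $H$. But a convergence group that fixes a point and contains a loxodromic element is virtually cyclic \cite{Bo}. This is a contradiction.
\end{proof}

Two problems are left open by these results.

\medskip
\noindent\textbf{Questions.}
\begin{enumerate}
\item \emph{Is every finitely generated convergence group of $S^2$ covered by a Kleinian group?}
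\item \emph{For $q\ge7$ and $g_1=1$, is $B_q$ isomorphic to a Kleinian group exactly when $\sum 1/g_n<\infty$?}
\end{enumerate}
For the second question, Remark \ref{rmk:fast} and Theorem \ref{thm:book} (2) give a sufficient condition and a necessary one.

\end{document}
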